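\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\bar 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{Deforming Euclidean cone 3-manifolds through edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Porti and Weiss on the constant
curvature cone structures carried by a Euclidean cone 3-manifold that has cone
angles $\leq\pi$ and is not almost product. The unknowns are the edge lengths
of a triangulation and the curvature. One application of the implicit function
theorem produces the hyperbolic, Euclidean and spherical deformations together,
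and the global statement follows from a nearest point argument in the cube of
cone angles.
\end{abstract}

\section{Introduction}

Consider a closed, connected, orientable Euclidean cone 3-manifold $C$ whose
cone angles are at most $\pi$. We write $\Sigma$ for its singular locus,
$M=C-\Sigma$ for its smooth part, and $\Sigma_1,\ldots,\Sigma_q$ for the edges
and circles of the trivalent graph $\Sigma$. A cone structure on $C$ has a
\emph{multiangle} $\bar\alpha=(\alpha_1,\ldots,\alpha_q)$ and a vector of
\emph{singular lengths} $\bar l=(l_1,\ldots,l_q)$. The multiangle of $C$ itself
is denoted by $\bar\alpha^0$.

\begin{dfn}
A \emph{cone structure} on $C$ is a cone manifold $X$ of constant curvature
together with a homeomorphism $(X,Sing(X))\to(C,\Sigma)$. In the hyperbolic
case $X$ is only required to have finite volume: a vertex of $\Sigma$ is
replaced by a cusp when its three angles add up to $2\pi$, and by a totally
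geodesic boundary turnover when they add up to less.
\end{dfn}

\begin{dfn}
We call $C$ \emph{almost product} if it is the quotient of a product
$S^1\times F$, with $F$ a Euclidean cone surface, by a finite subgroup of
$\Isom(S^1)\times\Isom(F)$.
\end{dfn}

\noindent As in \cite{PW}, nonsingular flat manifolds are counted as almost
product, so $\Sigma\neq\emptyset$ throughout. Uniqueness of a structure is meant
up to isometry, and also up to dilation in the Euclidean case.

\begin{thm}[Porti--Weiss \cite{PW}]\label{thm:main}
Suppose that $C$ is not almost product. Then each point of $Q=(0,\pi)^q$ is the
multiangle of exactly one cone structure on $C$ with curvature in $\{-1,0,1\}$.
Let $H$, $E$ and $S$ be the subsets of $Q$ where this structure is hyperbolic,
Euclidean and spherical.
\begin{enumerate}
\item If $\bar\alpha^0=(\pi,\ldots,\pi)$, then $H=Q$.
\item Otherwise $E$ is a smooth, properly embedded hypersurface of $Q$, and
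$Q-E$ has two components, namely $H$ and $S$. At each point of $E$, the vector
$\bar l$ of the corresponding structure is normal to $E$.
\end{enumerate}
\end{thm}

\noindent The main step is to regenerate $C$. We show that every $\bar\alpha$
near $\bar\alpha^0$ is realized by a structure close to $C$ whose curvature
$\kappa$ is a smooth function of $\bar\alpha$, with
\begin{equation}\label{eqn:dkappa}
d\kappa=\frac1{3\vol(C)}\sum_{i=1}^q l_i\,d\alpha_i
\qquad\text{at }\bar\alpha^0 .
\end{equation}
The three geometries, the smoothness of $E$ and its normal vector are all read
off from this function.

Regeneration was obtained by Porti \cite{Por} for knots, under a cohomological
hypothesis. The general proof in \cite{PW} shows that the $SU(2)$ and
$SL_2(\mathbf C)$ character varieties are smooth, by obstruction theory and
Artin's theorem. It then builds developing maps from paths of characters, and
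shows that the angle map has a fold. Its global part uses hyperbolic Dehn
filling, structures with some cone angles zero, and limits of spherical
structures. None of these steps occurs below.

We do rely on the earlier theorems on which \cite{PW} also rests: the
$L^2$-cohomology theorem of Weiss (Theorem~\ref{thm:L2}), his results on
hyperbolic and spherical structures (Theorem~\ref{thm:weiss}), and the
compactness results of Boileau, Leeb and Porti (Theorem~\ref{thm:BLP}). None of
them deforms a Euclidean structure, and no result proved in \cite{PW} is
assumed. From \cite{PW} we borrow the statement of Lemma~\ref{lem:product} and
the double cover in its proof, the idea of applying Theorem~\ref{thm:L2} to
bounded forms, and the idea of Lemma~\ref{lem:unique}. Edge lengths as
variables and the discrete Bianchi identity go back to Regge \cite{Reg}.
Expressing rigidity by saying that the Jacobian of the total angles has only
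vertex displacements in its kernel is familiar from work of Izmestiev and
Schlenker on polyhedra, see \cite{IS} and the survey \cite{Izm}.

The paper is arranged as follows. Section~\ref{sec:product} turns the
hypothesis on $C$ into irreducibility of the holonomy, and
Section~\ref{sec:cocycles} gives the simplicial form of Theorem~\ref{thm:L2}.
The total angles of a triangulation are studied in Section~\ref{sec:angles}, and
(\ref{eqn:dkappa}) is proved in Section~\ref{sec:regeneration}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global}.
Section~\ref{sec:example} checks (\ref{eqn:dkappa}) on an example.

\section{Reducible holonomy}\label{sec:product}

The link of a singular point of $C$ is the double of a spherical bigon or
triangle \cite[Section 3]{BLP}. A parallel vector field defined around a
singular edge is invariant under the meridian, so it is tangent to that edge.
Around a vertex of $\Sigma$ it is tangent to all three edges, so it vanishes.

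We say that $C$ has \emph{irreducible holonomy} if every parallel endomorphism
of $TM$ is a multiple of the identity.

\begin{lem}\label{lem:product}
If the holonomy of $C$ is not irreducible, then $C$ is almost product. If in
addition all cone angles are $<\pi$, then $M$ is finitely covered by the product
of a circle and a surface.
\end{lem}

\begin{proof}
A non-scalar endomorphism of $\R^3$ has either a skew part with one-dimensional
kernel or a symmetric part with a simple eigenvalue. Hence $M$ has a parallel
line field. Let $\hat C\to C$ be the completion of the covering of $M$, of
degree one or two, that orients it. A meridian can reverse the line only if its
cone angle is $\pi$, and then its edge lifts to a nonsingular one. So $\hat C$
has cone angles $\leq\pi$ and a parallel unit vector field. Its singular locus
therefore has no vertices and is tangent to this field. On the universal
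covering of $\hat C$ the field is a gradient, and its flow gives an isometric
splitting $\R\times F$, with $F$ a complete simply connected Euclidean cone
surface. Thus $C=(\R\times F)/\Gamma$ for a discrete cocompact group
$\Gamma<\Isom(\R)\times\Isom(F)$.

Suppose that $F$ has cone points. Each has curvature $\geq\pi$, so there are at
most four by the Cohn-Vossen inequality. As $\Gamma$ permutes them and acts
cocompactly, $F$ is compact. It is then a sphere with three or four cone
points, and $\Isom(F)$ is finite. The elements of $\Gamma$ that translate $\R$
and act trivially on $F$ form a normal subgroup $\Lambda\cong\mathbf Z$ of
finite index, and $C$ is the quotient of $S^1\times F$ by $\Gamma/\Lambda$.
When all cone angles are $<\pi$, the covering $\hat C\to C$ is unbranched. Then
$F$ does have cone points and $\Gamma$ acts freely, which gives the second
assertion.

Suppose now that $F=\R^2$. Then $\Gamma$ is crystallographic. Its point group
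is nontrivial, because $\Sigma\neq\emptyset$, and it is cyclic or dihedral,
because it preserves a line. So it preserves the axis of one of its nontrivial
rotations. Orthogonal projection to this axis is the average of the powers of
that rotation, hence it is rational with respect to the translation lattice.
The lattice vectors parallel or orthogonal to the axis therefore generate a
normal subgroup $\Lambda$ of finite index in $\Gamma$, and $C$ is the quotient
of $\R^3/\Lambda=S^1\times T^2$ by $\Gamma/\Lambda$.
\end{proof}

\section{Cocycles of parallel fields}\label{sec:cocycles}

Until the end of Section~\ref{sec:regeneration}, $C$ is any closed orientable
Euclidean cone 3-manifold with cone angles $\leq\pi$ and irreducible holonomy.
The analytic input is the following.

\begin{thm}[{Weiss \cite[Thm.~1.1]{Wei1}}]\label{thm:L2}
On the smooth part $M$ of a closed orientable Euclidean cone 3-manifold with
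cone angles $\leq\pi$, every smooth, closed, square integrable 1-form with
values in the flat bundle $TM$ can be written as $\Omega+\nabla s$, with
$\Omega$ parallel and $s$ a smooth vector field.
\end{thm}

\noindent Fix a simplicial triangulation of $C$ by Euclidean tetrahedra in
which $\Sigma$ is a subcomplex. One is obtained by subdividing a Dirichlet
polyhedron. From now on vertices and edges are those of the triangulation. An
edge is \emph{singular} if it lies in $\Sigma$, and \emph{regular} otherwise.
The open star of a simplex $\sigma$ is denoted by $U_\sigma$.

A \emph{field at $\sigma$} is a choice of an affine vector field on each closed
tetrahedron containing $\sigma$. It is \emph{continuous} if the choices on
adjacent tetrahedra agree along their common face. Let $T_\sigma$ be the space
of continuous fields at $\sigma$ that are constant on each tetrahedron.
Equivalently, $T_\sigma$ is the space of parallel vector fields on
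$U_\sigma\cap M$. A vertex $v$ lies on $0$, $2$ or $3$ singular edges, and
$T_v$ has dimension $3$, $1$ or $0$ accordingly. The radial field $P_v(p)=p-v$
is a continuous field at $v$, and $\nabla P_v=id$.

\begin{lem}\label{lem:cocycle}
For each vertex $v$ let $Z_v$ be a field at $v$, not necessarily continuous.
Assume that $Z_v-Z_w\in T_{vw}$ for every edge $vw$. Then there are $c\in\R$
and $a_v\in T_v$ such that, on each tetrahedron, $Z_v-cP_v-a_v$ is the same for
all four vertices $v$.
\end{lem}

\begin{proof}
Take a partition of unity $(\phi_v)$ on $C$ such that $\phi_v$ has compact
support in $U_v$ and is smooth on $M$ with bounded gradient. It can be built
from radial bump functions on finitely many small conical balls. On
$U_v\cap M$ define the smooth vector field
\[
s_v=\sum_w\phi_w\,(Z_v-Z_w),
\]
where $w$ runs over the neighbours of $v$. Inside each tetrahedron at $v$ we
have $s_v=Z_v-\bar Z$, where $\bar Z$ is the sum of $\phi_wZ_w$ over its four
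vertices. So $s_v-s_w=Z_v-Z_w$ is parallel, and the forms
$\nabla s_v=\sum_w d\phi_w\otimes(Z_v-Z_w)$ fit together into a closed, bounded
1-form on $M$. By Theorem~\ref{thm:L2} and irreducibility, this form equals
$c\,id+\nabla s$. Hence $a_v=s_v-s-cP_v$ lies in $T_v$, and
$Z_v-cP_v-a_v=\bar Z+s$ does not depend on $v$.
\end{proof}

\section{Edge lengths and total angles}\label{sec:angles}

Let $N$ be the number of edges and $x^0\in\R^N$ the vector of their lengths.
For $(x,\kappa)$ near $(x^0,0)$, replace every tetrahedron by the one of
curvature $\kappa$ with the edge lengths prescribed by $x$. The result is a
polyhedral space $C(x,\kappa)$ homeomorphic to $C$. Let $V(x,\kappa)$ be its
volume and $\theta(x,\kappa)\in\R^N$ the vector of total dihedral angles around
its edges.

The functions $V$ and $\theta$ are smooth across $\kappa=0$. Indeed, the metric
\[
\frac{|dy|^2}{1+\kappa|y|^2}-\frac{\kappa\,\langle y,dy\rangle^2}{(1+\kappa|y|^2)^2}
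\]
has curvature $\kappa$, has straight geodesics and is smooth in $\kappa$. By
the implicit function theorem, the vertices of each tetrahedron can be placed
in this model so as to depend smoothly on $(x,\kappa)$. Moreover, barycentric
coordinates give homeomorphisms $C\to C(x,\kappa)$ whose bilipschitz constants
tend to $1$ as $(x,\kappa)\to(x^0,0)$. Put
\[
A=\frac{\partial\theta}{\partial x}(x^0,0),\qquad
b=\frac{\partial\theta}{\partial\kappa}(x^0,0).
\]

\begin{lem}\label{lem:schlafli}
The matrix $A$ is symmetric, $Ax^0=0$, and $\langle x^0,b\rangle=3\vol(C)$.
\end{lem}

\begin{proof}
For fixed $\kappa$, Schl\"afli's formula \cite{Mil}, summed over the
tetrahedra, reads
\[
\sum_e x_e\,d\theta_e=2\kappa\,dV .
\]
For $\kappa=0$ it says that $\theta$ is the gradient of
$\langle x,\theta\rangle$, so $A$ is symmetric. Differentiating
$\theta(\lambda x,\kappa)=\theta(x,\lambda^2\kappa)$ at $\lambda=1$ gives
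$(\partial_x\theta)x=2\kappa\,\partial_\kappa\theta$, and in particular
$Ax^0=0$. For $\kappa\neq0$, Schl\"afli's formula in the direction $x$ now gives
$\langle x,\partial_\kappa\theta\rangle=(\partial_xV)x$. This persists at
$\kappa=0$, where $V$ is homogeneous of degree three.
\end{proof}

\noindent Let $u_{vw}$ be the unit vector along the edge from $v$ to $w$. The
space of \emph{displacements} $\D\subseteq\R^N$ consists of the vectors $g$ of
the form
\[
g_{vw}=\langle a_v,u_{vw}\rangle+\langle a_w,u_{wv}\rangle,
\qquad a_v\in T_v\text{ for every vertex }v.
\]
These are the variations of edge lengths caused by moving the vertices inside
$C$, each within its stratum. For $\bar\alpha\in\R^q$, define
$\hat\alpha\in\R^N$ by $\hat\alpha_e=\alpha_i$ if $e\subseteq\Sigma_i$, and
$\hat\alpha_e=2\pi$ if $e$ is regular. We want to make the error
\[
\delta=\theta(x,\kappa)-\hat\alpha
\]
vanish. It does so at the \emph{base point}
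$(x,\kappa,\bar\alpha)=(x^0,0,\bar\alpha^0)$.

The next two lemmas come from a single relation at a vertex $v$. Number the
edges at $v$ from $1$ to $n$, the first $k\in\{0,2,3\}$ being the singular
ones. The link of $v$ in $C(x,\kappa)$ is a sphere made of spherical triangles,
with $n$ vertices of angles $\theta_1,\ldots,\theta_n$. Remove these vertices
and fix standard generators of the fundamental group, with
$\gamma_1\cdots\gamma_n=1$ and $\gamma_j$ turning once positively around the
$j$-th vertex. Develop the link into the unit sphere of $\R^3$. The holonomy of
$\gamma_j$ is the rotation of angle $\theta_j$ about a unit vector $u_j$, which
is a developed direction of the $j$-th edge and depends smoothly on
$(x,\kappa)$. Viewing $\R^3$ as the imaginary quaternions, we get
\[
r_1\cdots r_n=\pm1,\qquad
r_j=\cos\tfrac{\theta_j}2+u_j\sin\tfrac{\theta_j}2,
\]
with a sign that is constant by continuity. For $j>k$ we have
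$r_j=-(1+\frac12\delta_ju_j)+O(|\delta|^2)$. Therefore
\begin{equation}\label{eqn:link}
r_1\cdots r_k\,(1+\tfrac12m)=\pm1+O(|\delta|^2),
\qquad m=\sum_{j>k}\delta_ju_j .
\end{equation}

\begin{lem}[Bianchi identity]\label{lem:bianchi}
Let $\Pi$ be the orthogonal projection onto $\D$. For every $\varepsilon>0$,
the inequality $|\Pi\delta|\leq\varepsilon|\delta|$ holds near the base point.
In particular $b\perp\D$.
\end{lem}

\begin{proof}
An element $a_v\in T_v$ develops to a constant vector. Its contribution to
$\langle\delta,g\rangle$ is $\sum_j\delta_j\langle a_v,u_j^0\rangle$, where
$u_j^0$ is the value of $u_j$ at the base point. We must show that this sum is
$o(|\delta|)$.

If $k=3$, then $a_v=0$. If $k=0$, then $m=O(|\delta|^2)$ by (\ref{eqn:link}),
which suffices because $u_j\to u_j^0$.

If $k=2$, we may take $a_v=u_2^0=-u_1^0$. At the base point $r_1r_2=1$, so the
sign in (\ref{eqn:link}) is $+$. Multiply on the left by $r_1^{-1}$ and take
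real parts:
\[
\cos\tfrac{\theta_2}2-\tfrac12\sin\tfrac{\theta_2}2\,\langle u_2,m\rangle
=\cos\tfrac{\theta_1}2+O(|\delta|^2).
\]
Both singular edges lie in the same $\Sigma_i$, so
$\theta_2-\theta_1=\delta_2-\delta_1$. Since $\sin\frac{\theta_2}2$ stays away
from zero, it follows that
$\delta_2-\delta_1+\langle u_2,m\rangle=O(|\delta|^2)$. The left hand side
differs from the required sum by $o(|\delta|)$.

For the last assertion, take $x=x^0$ and $\bar\alpha=\bar\alpha^0$, so that
$\delta=\kappa b+O(\kappa^2)$.
\end{proof}

\noindent We say that an affine vector field $Y$ on a tetrahedron
\emph{induces} $\xi\in\R^N$ if $\langle Y(w')-Y(w),u_{ww'}\rangle=\xi_{ww'}$
for its six edges $ww'$. Two fields inducing $\xi$ differ by a Killing field,
since a tetrahedron is infinitesimally rigid.

\begin{lem}\label{lem:star}
Let $A\xi=0$. At each vertex $v$ there is a continuous field $Y_v$ that
vanishes at $v$ and induces $\xi$ on every tetrahedron containing $v$.
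\end{lem}

\begin{proof}
Take $x=x^0+t\xi$, $\kappa=0$ and $\bar\alpha=\bar\alpha^0$, and let a dot
denote the derivative at $t=0$. We have $\dot\theta=0$ and $\delta=O(t^2)$.
Hence $\dot r_j=0$ for $j>k$, and $r_1\cdots r_k=\pm1+O(t^2)$ by
(\ref{eqn:link}).

We claim that all $\dot r_j$ vanish after composing the developing map with a
suitable smooth path of rotations. This is clear for $k=0$. For $k=2$ it is
enough to keep $u_1$ constant. For $k=3$, the vectors $u_1^0$ and $u_2^0$ are
independent, for otherwise the whole holonomy would fix $u_1^0$, whereas
$T_v=0$. Keep $u_1$ and the plane spanned by $u_1,u_2$ constant. The real part
of $r_1r_2=\pm r_3^{-1}+O(t^2)$ is
\[
\cos\tfrac{\theta_1}2\cos\tfrac{\theta_2}2
-\sin\tfrac{\theta_1}2\sin\tfrac{\theta_2}2\,\langle u_1,u_2\rangle
=\pm\cos\tfrac{\theta_3}2+O(t^2).
\]
Thus $\langle u_1,u_2\rangle$ is stationary, so $\dot u_2=0$, and the claim
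follows.

Identify $C(x^0+t\xi,0)$ with $C$ by maps that are affine on each tetrahedron.
Let $dev_t$ be the developing map of the complement of the edges in $U_v$,
obtained by coning that of the link, and let $\rho_t$ be its holonomy.
Differentiating $dev_t\circ\gamma=\rho_t(\gamma)\,dev_t$ and using
$\dot\rho=0$, we see that the derivative of $dev_t$ at $t=0$ is
$\rho_0$-equivariant. It therefore descends to a vector field. This field is
linear in $p-v$ on each tetrahedron, is continuous across the faces, and
induces $\xi$.
\end{proof}

\begin{prop}\label{prop:kernel}
$\ker A\subseteq\R x^0+\D$.
\end{prop}

\begin{proof}
Let $A\xi=0$ and take the fields $Y_v$ of Lemma~\ref{lem:star}. On each
tetrahedron around an edge $vw$, the difference $Y_v-Y_w$ is a Killing field.
Two Killing fields that agree on a triangle are equal, so
$\curl Y_v-\curl Y_w\in T_{vw}$. By Lemma~\ref{lem:cocycle} there are $c$ and
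$a_v\in T_v$ such that
\[
Z=\curl Y_v-cP_v-a_v
\]
is well defined on each tetrahedron, where it has divergence $-3c$. The normal
component of $\curl Y_v$ along a face depends only on the restriction of $Y_v$
to that face. Choosing $v$ in the face, we see that the normal component of $Z$
is the same from both sides. The divergence theorem, summed over the
tetrahedra, gives $3c\vol(C)=0$. Hence $c=0$.

Replace $Y_v$ by $Y_v-\frac12a_v\times P_v$. This preserves the properties in
Lemma~\ref{lem:star} and subtracts $a_v$ from the curl. Now the Killing fields
$Y_v-Y_w$ have zero curl, so they lie in $T_{vw}$. A second application of
Lemma~\ref{lem:cocycle} gives $c'$ and $a'_v\in T_v$ with
\[
Y_v-Y_w=c'(P_v-P_w)+a'_v-a'_w .
\]
Evaluating at $w$ and taking the scalar product with $u_{vw}$, we obtain
\[
\xi_{vw}=c'x^0_{vw}+\langle a'_v,u_{vw}\rangle+\langle a'_w,u_{wv}\rangle .
\qedhere
\]
\end{proof}

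\section{Regeneration}\label{sec:regeneration}

\begin{thm}\label{thm:regeneration}
Let $C$ be a closed orientable Euclidean cone 3-manifold with cone angles
$\leq\pi$ and irreducible holonomy. There is a smooth function $\kappa$ on a
neighborhood $W$ of $\bar\alpha^0$ in $\R^q$, vanishing at $\bar\alpha^0$ and
satisfying (\ref{eqn:dkappa}), such that every $\bar\alpha\in W$ is the
multiangle of a closed cone structure on $C$ of curvature $\kappa(\bar\alpha)$.
As $\bar\alpha\to\bar\alpha^0$, these structures converge to $C$ in the
bilipschitz sense.
\end{thm}

\begin{proof}
Consider the map
\[
\Phi(x,\kappa,g)=\theta(x,\kappa)+g\in\R^N,\qquad g\in\D .
\]
Let $\xi$ be orthogonal to the image of its differential at $(x^0,0,0)$. Then
$\xi\perp b$, $\xi\perp\D$ and, since $A$ is symmetric, $A\xi=0$. By
Proposition~\ref{prop:kernel}, $\xi\in cx^0+\D$ for some $c$.
Lemmas~\ref{lem:schlafli} and~\ref{lem:bianchi} give
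$0=\langle\xi,b\rangle=3c\vol(C)$. Hence $\xi\in\D\cap\D^\perp=0$.

So $\Phi$ is a submersion at $(x^0,0,0)$. There are therefore smooth functions
$x,\kappa,g$ of $\bar\alpha$, with values $x^0,0,0$ at $\bar\alpha^0$, such that
$\theta(x,\kappa)+g=\hat\alpha$. The error $\delta=-g$ lies in $\D$, so near
$\bar\alpha^0$ Lemma~\ref{lem:bianchi} gives
\[
|\delta|=|\Pi\delta|\leq\tfrac12|\delta| .
\]
Thus $\theta(x,\kappa)=\hat\alpha$. The space $C(x,\kappa)$ has angle
$\alpha_i$ along $\Sigma_i$ and is nonsingular along the regular edges. It is
also nonsingular at the vertices outside $\Sigma$, whose links are spheres of
curvature one without cone points. This is the required structure.

Finally, differentiate $\theta(x,\kappa)=\hat\alpha$ at $\bar\alpha^0$ to get
$A\,dx+b\,d\kappa=d\hat\alpha$. By Lemma~\ref{lem:schlafli}, the scalar product
of this equation with $x^0$ is $3\vol(C)\,d\kappa=\sum_il_i\,d\alpha_i$.
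\end{proof}

\section{The cube of multiangles}\label{sec:global}

Let now $C$ be as in Theorem~\ref{thm:main}. Let $H$, $E$ and $S$ be the sets of
points of $Q$ that are realized by some hyperbolic, Euclidean or spherical
structure. We do not yet know that they are disjoint. We write
$\bar\beta\leq\bar\alpha$ if $\beta_i\leq\alpha_i$ for all $i$, and
$\one=(1,\ldots,1)$. A cone structure is \emph{Seifert fibered} if it has a
Seifert fibration in which $\Sigma$ is a union of fibers. Two known results are
needed.

\begin{thm}[Weiss]\label{thm:weiss}
Let $X$ be a cone structure on $C$ with multiangle $\bar\alpha\in Q$ that is
either hyperbolic, or spherical and not Seifert fibered.
\begin{enumerate}
\item[(a)] If $X$ is closed, it belongs to a continuous family of structures of
the same curvature, parametrized by the multiangles near $\bar\alpha$
\cite[Cor.~1.3 and 1.5]{Wei1}.
\item[(b)] Every structure on $C$ with the same curvature and multiangle is
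isometric to $X$ \cite[Thm.~1.4 and 1.7]{Wei2}.
\item[(c)] If $X$ is hyperbolic, every $\bar\beta\in Q$ with
$\bar\beta\leq\bar\alpha$ is realized by a hyperbolic structure. If $X$ is
spherical, every $\bar\beta\in(0,\pi]^q$ with $\bar\beta\geq\bar\alpha$ is
realized by a spherical one \cite[Section~3]{Wei2}.
\item[(d)] If $X$ is hyperbolic, its smooth part has a complete hyperbolic
metric of finite volume, possibly with totally geodesic boundary
\cite[Cor.~1.5]{Wei2}.
\end{enumerate}
\end{thm}

\noindent Part (c) is stated in the form in which it is also quoted in
\cite{PW}. The second result combines thickness \cite[Cor.~5.4]{BLP} with the
compactness theorem for thick cone manifolds \cite[Section~3]{BLP}. Thickness
is proved there for negative curvature, and we use it only in that case.

\begin{thm}[Boileau--Leeb--Porti]\label{thm:BLP}
Let $X_n$ be closed orientable cone 3-manifolds with curvatures in $[-1,0)$
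tending to $0$, diameters in $[\frac12,2]$, and cone angles in a fixed compact
subset of $(0,\pi)$. Then a subsequence converges geometrically to a closed
Euclidean cone manifold $X$. In particular, for large $n$ in this subsequence
there are homeomorphisms $(X,Sing(X))\to(X_n,Sing(X_n))$, under which the cone
angles converge.
\end{thm}

\noindent By Lemma~\ref{lem:product}, Theorem~\ref{thm:regeneration} applies to
$C$. We first check that it applies to the other Euclidean structures too, and
that the Seifert fibered exception does not arise.

\begin{lem}\label{lem:nondegenerate}
Every Euclidean structure on $C$ with multiangle in $Q$ has irreducible
holonomy, and no cone structure on $C$ is Seifert fibered.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:regeneration}, $\bar\alpha^0-t\one\in H$ for small $t>0$.
By Theorem~\ref{thm:weiss}(d), $\pi_1M$ is then a non-elementary Kleinian group,
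so none of its subgroups of finite index has an infinite cyclic normal subgroup.
Hence $M$ is neither Seifert fibered nor finitely covered by the product of a
circle and a surface. Now apply Lemma~\ref{lem:product}.
\end{proof}

\begin{lem}\label{lem:order}
Let $\bar\alpha\in E\cup\{\bar\alpha^0\}$ and $\bar\beta\in Q-\{\bar\alpha\}$.
If $\bar\beta\leq\bar\alpha$, then $\bar\beta$ is an interior point of $H$. If
$\bar\beta\geq\bar\alpha$, then it is an interior point of $S$.
\end{lem}

\begin{proof}
Suppose that $\bar\beta\leq\bar\alpha$, and apply
Theorem~\ref{thm:regeneration} at $\bar\alpha$. All $l_i$ are positive, so
$\kappa$ is negative at $\bar\alpha+t(\bar\beta-\bar\alpha)\in Q$ for small
$t>0$. A small ball around this point lies in $H$. By
Theorem~\ref{thm:weiss}(c), so does its translate centered at $\bar\beta$. The
other case is the same with the signs reversed.
\end{proof}

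\begin{lem}\label{lem:unique}
The set $E$ is disjoint from $H\cup S$, and each point of $E$ is realized by
only one Euclidean structure.
\end{lem}

\begin{proof}
Let $X$ be a Euclidean structure with multiangle $\bar\alpha\in E$. For small
$t\neq0$, let $X_t$ be the structure with multiangle $\bar\alpha+t\one$ given by
Theorem~\ref{thm:regeneration}. Its curvature $\kappa_t$ has the sign of $t$.
Rescaled to curvature $\pm1$, it has volume $|\kappa_t|^{3/2}\vol(X_t)$, which
tends to zero with $t$.

Suppose that $\bar\alpha$ is also realized by a hyperbolic or spherical
structure. That structure is closed, since the angles of $X$ add up to more than
$2\pi$ at each vertex of $\Sigma$. By Theorem~\ref{thm:weiss}(a) it deforms to
structures with multiangle $\bar\alpha+t\one$ and volume bounded away from zero.
For $t$ of the appropriate sign this contradicts Theorem~\ref{thm:weiss}(b).

Let $X'$ be a second Euclidean structure with multiangle $\bar\alpha$. By
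Theorem~\ref{thm:weiss}(b), $X_t$ and $X'_t$ are homothetic for small $t<0$, so
they are isometric once scaled to diameter one. The same then holds for their
Gromov--Hausdorff limits $X$ and $X'$.
\end{proof}

\begin{prop}\label{prop:hypersurface}
The set $E$ is a smooth, properly embedded, possibly empty hypersurface of $Q$,
with normal vector $\bar l$.
\end{prop}

\begin{proof}
Near a point of $E$, Theorem~\ref{thm:regeneration} and Lemma~\ref{lem:unique}
identify $E$ with $\{\kappa=0\}$. By (\ref{eqn:dkappa}), this is a smooth
hypersurface orthogonal to $\bar l$ at that point.

It remains to see that $E$ is closed in $Q$. Let $\bar\alpha^n\in E$ converge
to $\bar\alpha\in Q$, and scale the corresponding structures to diameter one.
By Theorem~\ref{thm:regeneration}, the $n$-th one can be perturbed to a
structure $X_n$ with curvature in $[-\frac1n,0)$, diameter in $[\frac12,2]$ and
multiangle within $\frac1n$ of $\bar\alpha^n$. Theorem~\ref{thm:BLP} gives a
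Euclidean limit $X$ and homeomorphisms $(X,Sing(X))\to(C,\Sigma)$. Along a
further subsequence they all label the edges and circles of $Sing(X)$ in the
same way. Then $X$ is a structure on $C$ with multiangle $\bar\alpha$.
\end{proof}

\begin{lem}\label{lem:nearest}
If $E\neq\emptyset$, then for every $\bar\beta\in Q$ there is $\bar\alpha\in E$
with $\bar\alpha\leq\bar\beta$ or $\bar\alpha\geq\bar\beta$.
\end{lem}

\begin{proof}
Choose a cube $K=[\varepsilon,\pi-\varepsilon]^q$ that contains $\bar\beta$ and
meets $E$. Let $\bar\alpha$ be a point of the compact set $E\cap K$ nearest to
$\bar\beta$. Suppose that $\alpha_i>\beta_i$ and $\alpha_j<\beta_j$ for some
$i,j$. Since $l_i,l_j>0$, there is a curve in $E$ starting at $\bar\alpha$ along
which the $i$-th coordinate decreases, the $j$-th increases and the others are
constant. For a short time it stays in $K$ and gets closer to $\bar\beta$, a
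contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Within each geometry, uniqueness is given by Theorem~\ref{thm:weiss}(b) and
Lemma~\ref{lem:unique}. We have to show that $H$, $E$ and $S$ partition $Q$ in
the stated way.

Let $\bar\alpha^0=(\pi,\ldots,\pi)$. Then $H=Q$ by Lemma~\ref{lem:order}, and
$E=\emptyset$ by Lemma~\ref{lem:unique}. Here $C$ is a closed Euclidean
orbifold, so its orbifold fundamental group is infinite and it has no spherical
structure. By Theorem~\ref{thm:weiss}(c), $S=\emptyset$.

Let now $\alpha^0_j<\pi$ for some $j$. Lower all the other angles of $C$
slightly. Since $\partial\kappa/\partial\alpha_j>0$, the equation $\kappa=0$ can
be solved for $\alpha_j$ near $\alpha_j^0$. This gives a point of $Q$, so
$E\neq\emptyset$. By Lemmas~\ref{lem:nearest} and~\ref{lem:order}, every point
of $Q-E$ is an interior point of $H$ or of $S$, and both sets are nonempty.

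If $\bar\beta$ belonged to $H\cap S$, then by Theorem~\ref{thm:weiss}(c) the
point of $E$ provided by Lemma~\ref{lem:nearest} would belong to $H$ or to $S$.
Lemma~\ref{lem:unique} excludes this. Thus $Q$ is the disjoint union of $H$, $E$
and $S$, and the sets $H$ and $S$ are open. They are connected by
Theorem~\ref{thm:weiss}(c): two points of $H$ are joined by segments in $H$ to
their coordinatewise minimum, and two points of $S$ by segments in $S$ to their
coordinatewise maximum. The remaining assertions are
Proposition~\ref{prop:hypersurface}.
\end{proof}

\section{The doubled tetrahedron}\label{sec:example}

Let $C$ be the double of the regular Euclidean tetrahedron with unit edges. It
has $q=6$, cone angles $2\arccos\frac13<\pi$ and volume $\frac1{3\sqrt2}$. It is
not almost product, because a parallel line field would be tangent to all three
singular edges at a vertex. The regular tetrahedron with unit edges in
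curvature $\kappa$ has dihedral angle $\varphi$ given by
\[
\cos\varphi=\frac{\cos\sqrt\kappa}{1+2\cos\sqrt\kappa}
=\frac13-\frac{\kappa}{18}+O(\kappa^2).
\]
Hence $d\varphi=d\kappa/(12\sqrt2)$ at $\kappa=0$. The doubles of these
tetrahedra have cone angles $2\varphi$, so
\[
\sum_{i=1}^6l_i\,d\alpha_i=12\,d\varphi=\frac{d\kappa}{\sqrt2}=3\vol(C)\,d\kappa,
\]
in agreement with (\ref{eqn:dkappa}).

\end{document}
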